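\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\INT}{\mathrm{INT}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Stable concordance of arbitrary links in 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Links in an oriented 3-manifold $M$ are classified up to stable concordance, with no restriction on $M$ or on the homotopy classes of the components. A complete invariant is given by the peripheral system of an extension of $\pi_1M$ by an abelian group, together with a spin fundamental class. The classes are enumerated by the orbits of an affine action on an explicitly presented group of Y-trees, and the relation is generated by band-pass moves. This extends Schneiderman's classification, which covers certain links of null-homotopic knots, and knots in the product of a surface with the circle. An example in the 3-torus shows that the affine action cannot be replaced by a linear one.
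\end{abstract}

\maketitle

\section{Introduction}

Homotopic links in an oriented 3-manifold $M$ cobound immersed annuli in $M\times I$, called a \emph{singular concordance}. The links are \emph{stably concordant} if some singular concordance between them becomes homotopic, rel boundary, to an embedding after connected sums with copies of $S^2\times S^2$. Schneiderman \cite{S2} used a sum $\tau_1$ of decorated Y-trees, read off from a Whitney tower on the annuli, to classify stable concordance in two situations. His main theorem \cite[Theorem~3]{S2} treats links of null-homotopic knots, provided that $\pi_1M$ is torsion-free and that the linking invariant of the link has an untwisted stabilizer. A second theorem \cite[Theorem~5]{S2} treats knots in the product of an orientable surface, other than $S^2$, with the circle. We know of no published classification for essential links in other manifolds with non-trivial fundamental group.

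This paper removes all of these hypotheses. For every link in every compact oriented 3-manifold we give:
\begin{itemize}
\item A complete invariant of stable concordance which is built from the link exterior.
\item An enumeration of the stable concordance classes by Y-trees, with all relations among the trees determined.
\item A local move which generates stable concordance.
\end{itemize}

The method of \cite{S2} is to construct a base link whose self-homotopies contribute only a fixed subgroup to $\tau_1$. For essential links no such base link need exist (Theorem~\ref{thm:torus}). Here $\tau_1$ is instead identified with a spin bordism class, and completeness comes from Kreck's stable classification of 4-manifolds \cite{Kr}.

Several other ingredients have antecedents. The group $\Gamma_L$ below is one of the relative lower central quotients used by Miller \cite{Mi}, Heck \cite{He} and Stees \cite{Ste} to define concordance invariants. Comparing 3-manifolds by their fundamental classes in such quotients appears in \cite{CGO,Ste}. Our relations among trees come from annuli and M\"obius bands with boundary on the singular concordance. The role of such bands was found by Stong \cite{Sto} for spheres, and by Kasprowski, Powell, Ray and Teichner \cite{KPRT} for the $\Z_2$-valued reduction of $\tau_1$ on general surfaces. In $S^3$, band-passes were studied by Kauffman \cite{Ka} for knots and by Martin \cite{Ma} for links with vanishing linking numbers, and were related to stable concordance by Conway and Nagel \cite{CN}.

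Everything is smooth and oriented. The manifold $M$ is compact and connected, and links are ordered and lie in its interior. We write $\pi=\pi_1M$ and $X=M\times I$, and $\wt M$ is the universal cover. Homotopies of annuli are rel boundary. A spin structure on $M$ is fixed, and $\Omega_*$ denotes spin bordism. References to \cite{S2} use the numbering of the first arXiv version.

\subsection{Peripheral systems and band-passes}\label{subsec:intro-peripheral}

Let $E$ be the exterior of a link $L\subset M$, and let $\wt E$ be its preimage in $\wt M$. The group
$$
\Gamma_L:=\pi_1E\,/\,[\pi_1\wt E,\pi_1\wt E]
$$
is an extension of $\pi$ by $H:=H_1(\wt E)$. A framing of a component is \emph{even} if the spin structure on $\partial E$ restricts to the bounding structure on the corresponding longitude. One twist changes the parity. The \emph{peripheral system} of $L$ consists of $\Gamma_L\to\pi$, the meridians and even longitudes, and the homomorphisms to $\Gamma_L$ from the fundamental groups of the components of $\partial M$.

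To compare $L$ with a link $L'$, choose even framings of both. For each $i$ attach a copy of $D^2\times S^1\times I$ to $X$, gluing its ends to neighborhoods of $L_i\times\{0\}$ and $L'_i\times\{1\}$ by the framings. The spin structure of $X$ extends to the resulting 4-manifold $Q$, and $\partial Q=E\cup(\partial E\times I)\cup E'$. A \emph{peripheral equivalence} from $L$ to $L'$ is such a spin manifold $Q$ together with a commutative square
$$
\begin{CD}
\pi_1\partial Q @>\rho>> \Gamma_L\\
@VVV @VVV\\
\pi_1Q @>r>> \pi
\end{CD}
$$
in which $r$ is the identity on $\pi_1X$, while $\rho$ is the quotient map on $\pi_1E$ and induces an isomorphism $\Gamma_{L'}\to\Gamma_L$ on $\pi_1E'$. By van Kampen's theorem, the square amounts to an isomorphism of peripheral systems over $\pi$, with a choice of elements conjugating the peripheral data of $L'$ to those of $L$. It determines a class
$$
[Q,\partial Q]\in\Omega_4(B\pi,B\Gamma_L),
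$$
which we call the \emph{defect}. The boundary of the defect in $\Omega_3(B\Gamma_L)$ is the difference of the fundamental classes of the two exteriors.

A \emph{band-pass} changes the four crossings between two bands of $L$, each formed by two oppositely oriented parallel arcs. The move takes place in a ball. It is \emph{null} if, in a lift of this ball to $\wt M$, the two arcs of each band lie on the same component of the preimage of $L$.

An \emph{order 1 Whitney tower} on a singular concordance $A$ is a family of framed immersed Whitney disks, with disjointly embedded boundaries, pairing all double points of $A$. It extends to \emph{order 2} if the intersections of $A$ with the interiors of these disks are paired by further Whitney disks. It has \emph{height 1} if there are no such intersections. The corresponding notions of \emph{Whitney concordance} require $A$ to carry such a tower.

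\begin{thm}\label{thm:main}
For any links $L$ and $L'$ in any compact oriented 3-manifold, the following are equivalent:
\begin{enumerate}
\item There is a peripheral equivalence from $L$ to $L'$ with defect zero.
\item $L$ and $L'$ are stably concordant.
\item $L$ and $L'$ are order 2 Whitney concordant.
\item $L$ and $L'$ are height 1 Whitney concordant.
\item $L$ and $L'$ are related by isotopies and null band-passes.
\end{enumerate}
\end{thm}

\subsection{Enumeration by intersection trees}\label{subsec:intro-trees}

Let $S$ be the set of \emph{lifts} of $L$, meaning the components of its preimage in $\wt M$, and put $V=\Z[S]$. The group $\pi$, and hence $\Gamma_L$, acts on $S$. The stabilizer of $x\in S$ in $\pi$ is generated by the element $\gamma_x$ obtained by going once around the underlying component. Meridians define a surjection $V\to H$, $v\mapsto\bar v$. By the homology sequence of $(\wt M,\wt E)$, its kernel is the image of the intersection map $\lambda:\pi_2M\to V$. An even longitude of $x$ gives an element $\ell_x\in\Gamma_L$ over $\gamma_x$. It is unique up to conjugation by $H$ and multiplication by powers of $\bar x^2$.

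Let $\cT_1(S)$ be the abelian group generated by triples $(x,y,z)$ of lifts, thought of as Y-trees, with the relations
\begin{align*}
\text{AS:}\quad&(x,y,z)=-(y,x,z)=-(x,z,y),\\
\text{FR:}\quad&(x,x,y)=(x,y,y),\\
\text{HOL:}\quad&(gx,gy,gz)=(x,y,z)\quad\text{for } g\in\pi.
\end{align*}
The symbol is extended trilinearly to $V$. For $x,y\in S$, possibly equal, let $\Gamma_{xy}<\Gamma_L$ be the subgroup fixing both $x$ and $y$. Let $R_{xy}<\Gamma_{xy}$ be generated by:
\begin{itemize}
\item[(a)] the commutators of $\Gamma_{xy}$, together with $\bar x^2$ and $\bar y^2$;
\item[(b)] the squares of all $g\in\Gamma_L$ with $gx=y$ and $gy=x$;
\item[(c)] those powers of $\bar x\bar y\ell_x$ and of $\bar x\bar y\ell_y$ which lie in $\Gamma_{xy}$.
\end{itemize}
By (a), this subgroup does not depend on the choice of longitudes. Define
\begin{gather*}
\INT(L):=\operatorname{span}\{(x,y,v)\mid x,y\in S,\ v\in V,\ \bar v\in R_{xy}\},\\
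\cT_1(L):=\cT_1(S)/\INT(L).
\end{gather*}

A singular concordance $A$ from $L$ to $L'$ induces a bijection $A_*$ from the lifts of $L'$ to those of $L$. The homotopy classes of singular concordances from $L$ to itself form a group $G$. Let $G_L<G$ consist of the classes represented by order 1 Whitney concordances.

\begin{thm}\label{thm:trees}
Let $L$ be any link in a compact oriented 3-manifold.
\begin{enumerate}
\item For an order 1 Whitney concordance $A$ starting at $L$, the sum $\tau_1(A)\in\cT_1(L)$ of the Y-trees of the tower depends only on the homotopy class of $A$.
\item The formula $g\cdot t=\tau_1(g)+g_*t$ defines an action of $G_L$ on $\cT_1(L)$.
\item Sending the far end of $A$ to the orbit of $\tau_1(A)$ gives a bijection from the stable concordance classes of links order 1 Whitney concordant to $L$ onto $\cT_1(L)/G_L$.
\end{enumerate}
\end{thm}

Let $\cT_0(S)$ be the free abelian group on the $\pi$-orbits of two-element subsets of $S$. The order 1 Whitney concordance classes of links homotopic to $L$ are the orbits of an affine action of $G$ on $\cT_0(S)$, and each $z\in\cT_0(S)$ is realized by a link $L_z$ (see \ref{subsec:tau0}). So the stable concordance classes in the homotopy class of $L$ are in bijection with
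\begin{equation}\label{eq:count}
\coprod_{[z]\in\cT_0(S)/G}\cT_1(L_z)/G_{L_z}.
\end{equation}

The translations $\tau_1(g)$ are identified with bordism classes in Proposition~\ref{prop:theta}. We do not give a closed formula for them in general. For aspherical manifolds they are the defects of the automorphisms of the peripheral system, as the next result shows. The subgroup $P$ is defined in \ref{subsec:fibration}.

\begin{thm}\label{thm:aspherical}
If $\pi_2M=0$, then two links are order 1 Whitney concordant if and only if there is a peripheral equivalence between them. If $M$ is aspherical, then $\cT_1(L)$ embeds in $\Omega_4(B\pi,B\Gamma_L)/P$. In this case the values of $\tau_1$ on order 1 Whitney concordances from $L$ to $L'$ are exactly the defects, modulo $P$, of the peripheral equivalences from $L$ to $L'$.
\end{thm}

\begin{rem}[Null-homotopic links]
If $\pi$ is torsion-free and all components are null-homotopic, then $\Gamma_{xy}=H=V$. The relations reduce to $(x,y,\ell_x)=0$, which are the relations $\INT(z)$ of \cite{S2}. For the clasp links of \cite[Theorem~3]{S2}, the self-homotopies constructed there show that $G_L$ acts by the translations $\Phi(z)$ and the linear action of $\Psi_z$. This gives that theorem back.
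\end{rem}

\begin{rem}[Non-compact manifolds]
If $M$ is not compact, then $S$, $\Gamma_L$, $\cT_1(L)$ and $G_L$ are the direct limits of the corresponding objects over compact submanifolds. Hence Theorem~\ref{thm:trees} and the equivalence of (ii)--(v) in Theorem~\ref{thm:main} hold for such $M$ too.
\end{rem}

\subsection{Computations}

The following consequences are proved in Section~\ref{sec:examples}.

\begin{cor}\label{cor:hyperbolic}
Let $M$ be closed and hyperbolic, and let all components of $L$ be essential. Then the groups in \eqref{eq:count} act through finite abelian quotients. Suppose in addition that no component represents a proper power, and that no two components are freely homotopic up to orientation. Then the stable concordance classes of links homotopic to $L$ are in bijection with $\cT_0(S)\times\cT_1(S)$.
\end{cor}

\begin{cor}\label{cor:small}
In a lens space $L(p,q)$, the knots representing a given generator of $\pi$ form two stable concordance classes if $p$ is odd, and one if $p$ is even. In $S^1\times S^2$, the knots of winding number $1$, $2$ and $3$ form respectively $1$, $2$ and $4$ classes, and each larger winding number gives infinitely many.
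\end{cor}

In a classification of the form given in \cite{S2}, the values of $\tau_1$ representing the base link form a subgroup. This cannot be arranged in general, for any choice of base link.

\begin{thm}\label{thm:torus}
There is a 2-component link $L$ in the 3-torus such that no orbit of $G_L$ on $\cT_1(L)$ is a coset of a subgroup.
\end{thm}

\section{Whitney towers and stable embeddings}\label{sec:towers}

This section collects the geometric background; see \cite[Chapter~1]{FQ}, \cite{ST}, \cite[Section~2]{KPRT} and \cite[Section~2]{S2}. If $A$ starts at $L$, the lifts of its annuli to $\wt M\times I$ are indexed by $S$. Concatenation of singular concordances is written additively.

\subsection{The order zero intersection tree}\label{subsec:tau0}

Each double point of $A$ lifts to an intersection between two lifts $x$ and $y$. The signed sum of the pairs $\{x,y\}$ with $x\neq y$ is a homotopy invariant $\tau_0(A)\in\cT_0(S)$. The signed number of double points with $x=y$ on a given annulus is a regular homotopy invariant, and a cusp changes it by $\pm1$. So $A$ is homotopic to an order 1 Whitney concordance exactly when $\tau_0(A)=0$. Also, homotopic order 1 Whitney concordances are regularly homotopic. A regular homotopy can be arranged to consist of finger moves followed by Whitney moves.

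We have $\tau_0(A+A')=\tau_0(A)+A_*\tau_0(A')$, so $g\cdot z=\tau_0(g)+g_*z$ is an action of $G$ on $\cT_0(S)$, and $G_L$ is the stabilizer of $0$. Adding clasps to $L$ produces a link $L_z$ and a singular concordance from $L$ to $L_z$ with any prescribed value $z$ of $\tau_0$. It follows that the orbits are the order 1 Whitney concordance classes; compare \cite{S1}.

Finally, let $\gamma_i\in\pi$ represent $L_i$ and let $\zeta(\gamma_i)$ be its centralizer. Since $G$ is the fundamental group of a product of free loop spaces, there is an exact sequence
\begin{equation}\label{eq:G}
1\to\bigoplus_i\pi_2M/(\gamma_i-1)\pi_2M\to G\to\prod_i\zeta(\gamma_i)\to1 .
\end{equation}
The subgroup on the left acts by tubing spheres into the annuli.

\subsection{Y-trees and Borromean rings}\label{subsec:borromean}

Let $\cW$ be an order 1 Whitney tower on $A$. An intersection of $A$ with the interior of a Whitney disk lifts to a point where a lift $z$ meets a Whitney disk for lifts $x$ and $y$. It contributes $\pm(x,y,z)$, with the sign convention of \cite[2.3]{S2}. The sum of these contributions is $\tau_1(\cW)\in\cT_1(S)$.

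Intersections among Whitney disks can be pushed down into $A$, which creates trees in cancelling pairs. The disks can then be split by finger moves until each meets $A$ at most once, and those missing $A$ can be removed by Whitney moves. These operations preserve $\tau_1(\cW)$, and they put $A$ into \emph{Borromean position}. This means that $A$ is embedded outside disjoint 4-balls, one for each tree, and meets each ball in three embedded disks bounded by the Borromean rings. The sign of the tree is the triple linking number of these rings, up to one universal sign \cite{CST}.

Conversely, tying the Borromean rings into $L$ along three bands gives an order 1 Whitney concordance with a single tree \cite[1.2]{S2}. By the choice of bands this tree can be any $\pm(x,y,z)$. Hence every element of $\cT_1(S)$ is of the form $\tau_1(\cW)$.

\subsection{Recognizing stable concordances}

Write $X_n$ for the connected sum of $X$ with $n$ copies of $S^2\times S^2$, and $e_j,f_j\in\pi_2X_n$ for the factors of the $j$th copy. Annuli $C\subset X_n$ starting at $L$ have an intersection map $\lambda_C:\pi_2X_n\to V$.

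\begin{lem}\label{lem:recognize}
The annuli $C$ are homotopic to annuli in $X$ which miss the connected sum balls if and only if $\lambda_C(e_j)=\lambda_C(f_j)=0$ for all $j$.
\end{lem}

\begin{proof}
Necessity is the homotopy invariance of $\lambda_C$. For sufficiency, choose annuli $A$ in $X$ which miss the balls and agree with $C$, up to homotopy, on the 1-skeleton of the domain. Then $C_i$ is homotopic to $A_i$ tubed to a class $s_i\in\pi_2X_n$. The module $\pi_2X_n$ is the sum of $\pi_2X$ and the free $\Z[\pi]$-module on the $e_j$ and $f_j$. After changing $A$ we may assume that $s_i$ lies in the free summand.

The hypothesis says that the coefficients of $s_i$ vanish in $\Z[\la\gamma_i\ra\backslash\pi]$, so $s_i=(\gamma_i-1)s$ for some $s$. Moving the foot of a tube once around $A_i$ shows that tubing with $s$ and with $\gamma_is$ give homotopic annuli. So $C_i$ is homotopic to $A_i$.
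\end{proof}

\section{The INT relations as bordism relations}\label{sec:bordism}

The goal of this section is Proposition~\ref{prop:kernel}, which identifies $\INT(L)$ with the kernel of a map into a relative bordism group.

\subsection{Spin tori}

For commuting elements $a_1,\dots,a_k$ of a group $\Lambda$, let $\la a_1,\dots,a_k\ra\in\Omega_k(B\Lambda)$ be the class of the corresponding map from $T^k$, with the bounding spin structure on each circle factor. Let $\eta$ be the non-bounding circle.

\begin{lem}\label{lem:tori}
Let $a,b\in\Lambda$ commute.
\begin{enumerate}
\item The symbol $\la a,b,c\ra$ is antisymmetric and invariant under simultaneous conjugation. As a function of $c$, it is a homomorphism on the centralizer of $\{a,b\}$.
\item $\la a,a\ra=\eta\times\la a\ra$, and $\la a,a,b\ra=\eta\times\la a,b\ra=\la a,b,b\ra$.
\item If $gag^{-1}=b$ and $gbg^{-1}=a$, then $\la a,b,g^2\ra=0$.
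\item Suppose that $c$ commutes with $a$, that the elements $b_j=c^jbc^{-j}$ commute with each other, and that $b_k=b$. Then
$$
\la a,\,b_0b_1\cdots b_{k-1},\,c\ra=\la a,b,(abc)^k\ra .
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Additivity comes from the product of $T^2$ with a planar pair of pants. The other statements are clear.

(ii) In the torus defining $\la a,a\ra$, the antidiagonal is non-bounding and maps to the identity of $\Lambda$. Taking it as the first factor gives $\la a,a\ra=\eta\times\la a\ra$. The second formula follows, since $2\eta=0$.

(iii) The involution $(s,t,u)\mapsto(t,s,-u)$ of $T^2\times[-1,1]$ preserves the orientation and the spin structure. Its mapping torus is a spin 4-manifold mapping to $B\Lambda$, with monodromy sent to $g$. The boundary is $T^2\times S^1$, with the circle sent to $g^2$. The involution is a half-turn near a fixed circle, so its lift to the spin bundle has square $-1$. Hence the last circle is bounding, and the boundary represents $\pm\la a,b,g^2\ra$.

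(iv) Put $h=abc$, $n=b_0\cdots b_{k-1}$ and $w=h^k=a^knc^k$. Then $w$ commutes with $a$, $b$ and $c$. By (i) and (ii),
$$
\la a,w,h\ra=k\la a,h,h\ra=k\la a,a,h\ra=\la a,a,w\ra=\la a,w,a\ra .
$$
Expanding $h=abc$ on the left gives $\la a,w,c\ra=-\la a,w,b\ra=\la a,b,w\ra$. On the other hand,
$$
\la a,w,c\ra=k\la a,a,c\ra+\la a,n,c\ra+k\la a,c,c\ra=\la a,n,c\ra .\qedhere
$$
\end{proof}

Let $F=K(V,1)$, a union of tori with circle factors indexed by $S$. The spin bordism of a torus is a free $\Omega_*$-module on its coordinate subtori. The groups $\Omega_0,\dots,\Omega_3$ are $\Z$, $\Z_2\eta$, $\Z_2\eta^2$ and $0$. So by Lemma~\ref{lem:tori}(ii), the reduced groups of $F$ are as follows.
\begin{itemize}
\item $\wt\Omega_1F=V$.
\item $\wt\Omega_2F$ is the direct sum of a copy of $\Z$ generated by $\la x,y\ra$ for each two-element subset of $S$, and a copy of $\Z_2$ generated by $\la x,x\ra$ for each $x$.
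\item $\wt\Omega_3F$ is generated by the $\la x,y,z\ra$, subject only to AS and FR. Its group of $\pi$-coinvariants is therefore $\cT_1(S)$.
\end{itemize}

\subsection{The fibration of a link}\label{subsec:fibration}

Counting intersections with the lifts of $L$ defines a class in $H^2(M,E;V)$. Let $u\in H^2(M;V)$ be its image. Let $B\to M$ be the fibration with fiber $F$, monodromy given by the action of $\pi$ on $V$, and with $u$ as the obstruction to a section. A \emph{section} over a space mapping to $M$ means a section of the pulled back fibration. We use the following piece of obstruction theory.

\begin{lem}\label{lem:obstruction}
Let $Z_0\subset Z$ be subcomplexes of a complex $W$ over $M$. Let a section over $Z_0$ have obstruction class $o\in H^2(W,Z_0;V)$. If $c\in H^2(W,Z;V)$ restricts to $o$, then the section extends to a section over $Z$ with obstruction class $c$.
\end{lem}

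\begin{proof}
Extend over the 1-skeleton of $W$. Alter the extension on edges outside $Z_0$ so that the obstruction cocycle is a chosen representative of $c$. This cocycle vanishes on $Z$ and $F$ is aspherical, so the section extends over $Z$.
\end{proof}

In particular we may fix a section $\sigma_0$ over $E$ which sends a meridian of each lift $x$ to $x\in\pi_1F$. The homotopy sequence of $B$ reads
$$
\pi_2M\xrightarrow{\ \pm\lambda\ }V\to\pi_1B\to\pi\to1 .
$$
So $\sigma_0$ induces an isomorphism $\Gamma_L\cong\pi_1B$, by which we identify these groups.

Write $\Omega_4(M,B)$ for the relative bordism group of the map $B\to M$. The inclusion of a fiber, together with $\wt\Omega_3F\cong\Omega_4(\mathrm{pt},F)$, induces
$$
\iota:\cT_1(S)\to\Omega_4(M,B).
$$
Let $x$ be a lift of $L_i$. The restriction $B_i$ of $B$ to the circle $L_i$ is aspherical, with fundamental group $V\rtimes\la\ell_x\ra$. As it has a section, $\Omega_4(L_i,B_i)$ is the kernel of $\Omega_3(B_i)\to\Omega_3(L_i)$. For each $v\in V$ fixed by $\gamma_x$, the class $\la x,v,\ell_x\ra$ lies in this kernel. It therefore defines an element
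$$
p(x,v)\in\Omega_4(M,B),
$$
which is additive in $v$. Let $P$ be the subgroup spanned by these elements.

\subsection{The kernel of $\iota$ modulo $P$}

\begin{prop}\label{prop:kernel}
We have $\INT(L)\subset\iota^{-1}(P)$. Equality holds if $H_3(M;V)=0$, and so in particular if $\partial M\neq\emptyset$ or $M$ is aspherical.
\end{prop}

\begin{proof}
Replace $M$ by a homotopy equivalent complex of dimension at most 3 with one vertex and skeleta $M^k$. For a subcomplex $Y$ put $h_*(Y)=\Omega_*(Y,B|_Y)$. The relative groups of the skeleta are cellular chain groups:
$$
h_n(M^k,M^{k-1})=C_k(M;\wt\Omega_{n-k-1}F).
$$

\textbf{The 1-skeleton.} Put $\Pi=\pi_1M^1$. The space $B|_{M^1}$ is aspherical, and its fundamental group $\wh\Gamma$ is an extension of the free group $\Pi$ by $V$. Since there is a section over $M^1$, the group $\cA:=h_4(M^1)$ is the kernel of $\Omega_3(B\wh\Gamma)\to\Omega_3(M^1)$. The sequence of the pair $(M^1,M^0)$ gives
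\begin{equation}\label{eq:wang}
0\to\cT_1(S)\to\cA\xrightarrow{\ \delta\ }H_1(\Pi;\wt\Omega_2F)\to0 .
\end{equation}
Let $\wh\Gamma_{xy}$ and $\wh R_{xy}$ be the preimages in $\wh\Gamma$ of $\Gamma_{xy}$ and $R_{xy}$. For $g\in\wh\Gamma_{xy}$ the class $\la x,y,g\ra$ lies in $\cA$, and $\delta\la x,y,g\ra=[g]\otimes\la x,y\ra$. Put
$$
\cR=\operatorname{span}\{\la x,y,g\ra\mid x,y\in S,\ g\in\wh R_{xy}\}\subset\cA .
$$

\textbf{The preimage of $P$ in $\cA$.} We claim that this preimage contains $\cR$, and equals $\cR$ if $H_3(M;V)=0$.

The kernel of $\cA\to h_4(M)$ is the image of $h_5(M,M^1)$. If $H_3(M;V)=0$, then the boundary map from $h_5(M,M^2)=C_3(M;V)$ to $h_4(M^2,M^1)=C_2(M;V)$ is injective. In that case the kernel is just the image of $h_5(M^2,M^1)=C_2(M;\wt\Omega_2F)$.

Trivialize $B$ over each 2-cell $e$, and let $r_e\in\wh\Gamma$ be the boundary of a constant section. The chain $e\otimes\la x,y\ra$ has image $\pm\la x,y,r_e\ra$ in $\cA$. The $r_e$ normally generate the kernel $K$ of $\wh\Gamma\to\Gamma_L$. By Lemma~\ref{lem:tori}(i), the image of $C_2(M;\wt\Omega_2F)$ is therefore spanned by the $\la x,y,g\ra$ with $g\in K$.

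Next, homotope the components of $L$ into $M^1$. This gives elements $\hat\ell_x\in\wh\Gamma$ over $\ell_x$ such that $\la x,v,\hat\ell_x\ra\in\cA$ maps to $p(x,v)$. The elements of $V$ fixed by $\gamma_x$ are spanned by the sums over the finite $\gamma_x$-orbits in $S$. If $v$ is the sum over an orbit of length $k$ containing $y$, then Lemma~\ref{lem:tori}(iv) gives
$$
\la x,v,\hat\ell_x\ra=\la x,y,(xy\hat\ell_x)^k\ra .
$$
So $P$ is the image of the span of the classes given by the generators of type (c). The generators of types (a) and (b) give zero in $\cA$, by Lemma~\ref{lem:tori}(i) and (iii). Since $\wh R_{xy}$ is generated by $K$ and by elements of these three types, the claim follows.

\textbf{The intersection of $\cR$ with $\cT_1(S)$.} It remains to show that $\cR\cap\cT_1(S)=\INT(L)$. By definition $\INT(L)\subset\cR$. By Lemma~\ref{lem:tori}(i), any element of $\cR$ can be written as
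$$
t=\sum\la x,y,g_{xy}\ra,\qquad g_{xy}\in\wh R_{xy},
$$
with one term for each $\pi$-orbit of unordered pairs $\{x,y\}$, where $x=y$ is allowed. Let $\Pi_{xy}<\Pi_{\{x,y\}}$ be the pointwise and setwise stabilizers of the pair in $\Pi$. By Shapiro's lemma,
$$
H_1(\Pi;\wt\Omega_2F)=\bigoplus H_1\big(\Pi_{\{x,y\}};\Z\cdot\la x,y\ra\big),
$$
with one summand for each orbit. So if $t\in\cT_1(S)$, then by \eqref{eq:wang} each $g_{xy}$ maps into the kernel of
$$
\Pi_{xy}\to H_1\big(\Pi_{\{x,y\}};\Z\cdot\la x,y\ra\big).
$$

This kernel is generated by commutators and by the squares of the elements exchanging $x$ and $y$. That is clear if no element exchanges them. It is also clear if $x=y$, since the coefficients are then $\Z_2$. In the remaining case the coefficients are the sign module $\Z^-$. The sequence $0\to\Z\to\Z[\Pi_{\{x,y\}}/\Pi_{xy}]\to\Z^-\to0$ shows that the kernel in $H_1(\Pi_{xy})$ is the image of the transfer. The exchanging elements generate $\Pi_{\{x,y\}}$, and the transfer sends each of them to its square.

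Consequently $g_{xy}=vg'$, where $v\in V$ and $g'$ is a product of commutators in $\wh\Gamma_{xy}$ and of squares of exchanging elements of $\wh\Gamma$, or their inverses. Then $g'\in\wh R_{xy}$, so $\bar v\in R_{xy}$. Also $\la x,y,g'\ra=0$ by Lemma~\ref{lem:tori}. Hence $\la x,y,g_{xy}\ra=(x,y,v)\in\INT(L)$.

For the last assertion of the proposition, note that $H_3(M;V)$ is the sum of the groups $H_3(\wt M/\la\gamma_i\ra)$. These vanish if $\partial M\neq\emptyset$ or if $\wt M$ is contractible.
\end{proof}

\section{$\tau_1$ for essential annuli}\label{sec:annuli}

This section identifies $\tau_1$ with a bordism class and deduces its homotopy invariance. Throughout, $A$ is a singular concordance from $L$ to $L'$ with exterior $X_A$, and
$$
Y=X_A\cap\partial X=E\cup(\partial M\times I)\cup E'.
$$

\subsection{Adapted sections}

Counting intersections with the lifts of $A$ defines a class $c_A\in H^2(X,X_A;V)$. A section $\sigma$ of $B$ over $X_A$ is \emph{adapted} if it extends $\sigma_0$ and has obstruction class $c_A$. It then sends a meridian of each lift $x$ of $A$ to $x$.

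\begin{lem}\label{lem:adapted}
Every $A$ has an adapted section $\sigma$. If $A'$ is homotopic to $A$, then $\sigma|_Y$ extends to an adapted section for $A'$. The restriction of $\sigma$ to $E'$ induces an isomorphism $\Gamma_{L'}\to\pi_1B$.
\end{lem}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:obstruction} with $Z_0=E$. The images of $c_A$ and $c_{A'}$ in $H^2(X,Y;V)$ agree, since they are Poincar\'e dual to the homology classes of $A$ and $A'$. So the second statement is Lemma~\ref{lem:obstruction} with $Z_0=Y$. The third holds for the same reason as for $\sigma_0$.
\end{proof}

\subsection{The bordism class of a singular concordance}\label{subsec:theta}

Let $N$ be the normal disk bundle of $A$, regarded as an abstract manifold immersed in $X$. An even framing of $L$ extends over $A$ and gives an even framing of $L'$. So gluing the ends of $N$ to $X$ produces a manifold $Q(A)$ of the kind described in \ref{subsec:intro-peripheral}. There is a \emph{folding map} $Q(A)\to X$, which is the identity on $X$ and the immersion on $N$. We give $Q(A)$ the pulled back spin structure, reversed on $N$.

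The boundary of $Q(A)$ is the union of $Y$ and the normal circle bundle of $A$. If $\sigma|_Y$ extends to a section over $\partial Q(A)$, we obtain a class
$$
\theta(A,\sigma)=[Q(A),\partial Q(A)]\in\Omega_4(M,B).
$$

The extensions over the $i$th copy of $T^2\times I$ form a torsor over $H^0(T^2;V)$. This is the group of $v\in V$ fixed by $\gamma_x$, where $x$ is a lift of $L_i$. Two extensions differing by $v$ glue to a section over $T^2\times S^1$, where the last circle is a doubled interval and hence is bounding. After a homotopy this section lies over $L_i$ and sends the generators to $x$, $\ell_x$ and $v$. So the two values of $\theta$ differ by $\pm p(x,v)$.

Thus the possible values of $\theta(A,\sigma)$ form exactly one coset of $P$. By homotopy lifting, the existence of an extension and this coset are unchanged by a regular homotopy of $A$, with $\sigma|_Y$ held fixed.

\begin{prop}\label{prop:theta}
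If $A$ has an order 1 Whitney tower $\cW$ and $\sigma$ is adapted, then $\sigma|_Y$ extends over $\partial Q(A)$. Up to a universal sign, which we absorb into $\iota$,
$$
\theta(A,\sigma)\equiv\iota(\tau_1(\cW))\pmod P .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:adapted} we may assume that $A$ is in Borromean position, with balls $D_k$. Let $A^0$ be the part of $A$ outside the balls, which is embedded. The circle bundle over $A^0$ lies in $X_A$, where $\sigma$ is defined. Over $D_k$ the fibration is trivial, so sections are maps to $F$. The longitudes of the Borromean rings are null-homologous in their exterior. Hence $\sigma$ extends over the circle bundles of the three disks in $D_k$. This gives the required section over $\partial Q(A)$.

Form a spin 5-manifold over $X$ from $Q(A)\times I$ by gluing, inside $Q(A)\times\{1\}$, the part of $N$ over $A^0$ to its image in $X$. Its boundary consists of three parts:
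\begin{itemize}
\item the manifold $Q(A)\times\{0\}$;
\item the union of $\partial Q(A)\times I$ with the complement of the balls in $X_A$;
\item the manifolds $Q_k$ obtained by attaching the remaining pieces of $N$ to the $D_k$.
\end{itemize}
The second part carries a section, so $\theta(A,\sigma)$ is the sum of the classes $[Q_k,\partial Q_k]$.

Each $Q_k$ is the trace of $0$-surgery on the Borromean rings, and it maps into $D_k$. Its boundary is $T^3$, with circle factors the three meridians and with orientation determined by the triple linking number. The section sends the meridians to the labels $x$, $y$, $z$ of the tree.

It remains to identify the spin structure on $\partial Q_k$. The Lie structure is the only one on $T^3$ with Rochlin invariant $8$ \cite{Ki}, while $Q_k$ has signature $0$. So the difference of the two structures is a non-zero class in $H^1(T^3;\Z_2)$. This class is invariant under the cyclic symmetry of the Borromean rings, hence is non-zero on all three meridians. Thus all three circle factors are bounding, and $[Q_k,\partial Q_k]$ is the image under $\iota$ of the signed tree.
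\end{proof}

\subsection{Homotopy invariance}\label{subsec:invariance}

We now prove Theorem~\ref{thm:trees}(i). Suppose first that $\cW$ and $\cW'$ are two towers on the same $A$. Their projections to $M$ miss some ball. Removing this ball changes none of $\pi$, $S$, $\Gamma_L$ or $\cT_1(L)$, so we may assume that $\partial M\neq\emptyset$. By Proposition~\ref{prop:theta},
$$
\iota(\tau_1(\cW)-\tau_1(\cW'))\in P .
$$
Proposition~\ref{prop:kernel} then gives $\tau_1(\cW)=\tau_1(\cW')$ in $\cT_1(L)$.

If $A$ and $A'$ are homotopic order 1 Whitney concordances, then finger moves on each lead to a common immersion, up to isotopy. The finger moves can be chosen to miss the given Whitney disks. Each tower extends over the new double points by disks whose interiors miss the annuli, which contribute no trees. So the first case gives $\tau_1(A)=\tau_1(A')$.

\subsection{Composition}\label{subsec:composition}

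Let $A$ be an order 1 Whitney concordance from $L$ to $L'$. A section over $\partial Q(A)$ as in Proposition~\ref{prop:theta} gives an isomorphism $\Gamma_{L'}\to\Gamma_L$ over $\pi$, which agrees with $A_*$ on meridians. Because the section extends over the circle bundle of $A$, the isomorphism carries even longitudes to even longitudes, up to conjugation by $H$. Hence $A_*$ carries $\INT(L')$ onto $\INT(L)$. Stacking towers now gives
\begin{equation}\label{eq:cocycle}
\tau_1(A+A')=\tau_1(A)+A_*\tau_1(A')\in\cT_1(L).
\end{equation}
This proves Theorem~\ref{thm:trees}(ii).

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:trees} and \ref{thm:aspherical}}\label{sec:proofs}

Alongside the statements of Theorem~\ref{thm:main} we consider:
\begin{itemize}
\item[(vi)] Some order 1 Whitney concordance $A$ from $L$ to $L'$ has $\tau_1(A)=0$ in $\cT_1(L)$.
\end{itemize}
We show that (ii)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(vi)$\Rightarrow$(i)$\Rightarrow$(ii), and then that (ii)$\Leftrightarrow$(v). Two lemmas are postponed to \ref{subsec:lemmas}.

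\subsection{From a stable concordance to vanishing defect}

Assume (ii), so that annuli $A$ in $X$ are homotopic in $X_n$ to an embedding. After adding cusps to $A$, the homotopy can be taken to be regular, with the finger moves first. Their guiding arcs can be pushed out of the $S^2\times S^2$ summands. So after finger moves in $X$, all double points of $A$ are paired by framed Whitney disks in $X_n$ whose interiors miss $A$.

By transversality, these disks meet each punctured summand in small disks normal to $e_j$ and $f_j$. Refill the connected sum balls, and replace each small disk by an immersed disk in the ball with the same boundary. This changes the framing obstruction by the normal Euler number of an immersed sphere in $S^2\times S^2$, which is even. Interior twists then restore the framings without meeting $A$. This proves (iv).

A tower of height 1 has order 2, so (iv) implies (iii). In an order 2 tower the trees cancel in pairs, so (iii) implies (vi).

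Assume (vi). By Propositions \ref{prop:kernel} and \ref{prop:theta} we have $\theta(A,\sigma)\in P$. By \ref{subsec:theta}, the section over $\partial Q(A)$ can be chosen so that $\theta(A,\sigma)=0$. This section and the folding map induce a square of fundamental groups, which is a peripheral equivalence by Lemma~\ref{lem:adapted}. Its defect is the image of $\theta(A,\sigma)$ under $(M,B)\to(B\pi,B\Gamma_L)$. This proves (i).

\subsection{From vanishing defect to a stable concordance}

Assume (i), and write $Q=X\cup N$. There is a compact spin 4-manifold $Z$ with $\partial Z=\partial Q$, and a map $Z\to B\Gamma_L$ extending the given one, such that $Q\cup Z$ bounds a spin manifold $U$ over $B\pi$. We may take $Z$ connected. Put $W=N\cup Z$. Then $\partial W=\partial X$, and $U$ is a bordism rel boundary from $X$ to $W$. The cores of $N$ are disjointly embedded annuli $C\subset W$ from $L$ to $L'$, with exterior $Z$.

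The map $\pi_1W\to\pi$ is onto. Its kernel is normally generated by finitely many loops, which we may take in $Z$. Their images in $\Gamma_L$ lie in $H$. After multiplying the loops by meridians, which die in $W$, we may assume that these images are trivial. Spin surgery on the loops therefore preserves the map from $Z$ to $B\Gamma_L$ and the bordism class of $W$. It makes $\pi_1W\to\pi$ an isomorphism.

Let $\wt Z$ be the preimage of $Z$ in the universal cover of $W$. The composite
$$
\pi_2W\xrightarrow{\ \lambda_C\ }V\to H_1(\wt Z)
$$
is zero. The map $Z\to B\Gamma_L$ induces a map $H_1(\wt Z)\to H$, which sends the meridian of $x$ to $\bar x$. Hence
\begin{equation}\label{eq:spheres}
\lambda_C(\pi_2W)\subset\ker(V\to H)=\lambda(\pi_2M).
\end{equation}

We now use Kreck's theorem \cite[Theorem~2 and Corollary~3]{Kr}, in the following form. Suppose that two compact connected spin 4-manifolds have the same boundary and the same fundamental group $\pi$, and are spin bordant rel boundary over $B\pi$. Then they become diffeomorphic rel boundary after adding suitable numbers of copies of $S^2\times S^2$ to each.

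Stabilizing $W$ away from $C$ preserves \eqref{eq:spheres}. So we obtain embedded annuli $C\subset X_n$ from $L$ to $L'$ such that all $\lambda_C(e_j)$ and $\lambda_C(f_j)$ lie in $\lambda(\pi_2M)$. On classes coming from $M\times\{0\}$ the map $\lambda_C$ equals $\lambda$. By Lemma~\ref{lem:slide}, we can change the connected sum decomposition so that $\lambda_C(e_j)=\lambda_C(f_j)=0$ for all $j$. Lemma~\ref{lem:recognize} now gives (ii).

\subsection{Null band-passes}

A band-pass is effected by $0$-surgery on a Hopf link whose components encircle the two bands; compare \cite[Section~2]{CN}. The trace of this surgery is $X_1$, and it contains $L\times I$ as a concordance from $L$ to the new link. If the band-pass is null, then each of the two new spheres meets $L\times I$ in two points of opposite sign on the same lift. So Lemma~\ref{lem:recognize} shows that (v) implies (ii).

Conversely, let $C\subset X_n$ be embedded with $\lambda_C(e_j)=\lambda_C(f_j)=0$, and make it transverse to these spheres. Remove regular neighborhoods of the wedges $e_j\cup f_j$, and of arcs which join them to $M\times\{1\}$ and miss $C$. What remains of $X_n$ is a copy of $X$. What remains of $C$ is a union of planar surfaces from $L$ to a split union $L'\sqcup J_1\sqcup\dots\sqcup J_n$.

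Each $J_j$ lies in a ball and consists of $0$-framed parallel copies of the two components of a Hopf link. Fix a lift of each ball, so that the components of $J_j$ are labelled by lifts of $C$. By hypothesis, the parallel copies of each Hopf component can be grouped into oppositely oriented pairs with equal labels.

Order the critical points of the height function on the planar surfaces as follows: first the minima, then enough saddles to join each minimum to $L$, then the other saddles, and last the maxima. The link $L^1$ between the two groups of saddles is a fusion of $L$ with a split unlink. Since the surfaces are planar, an Euler characteristic count shows that the remaining saddles, read from the top, all join distinct components. So $L^1$ is also a fusion of $L'\sqcup J_1\sqcup\dots\sqcup J_n$ with a split unlink.

Passing the pairs in $J_j$ through each other turns $J_j$ into an unlink. These moves take place near arcs, so they can be made to miss the fusion bands. By the condition on labels they are null band-passes of $L^1$. They turn $L^1$ into a fusion of $L'$ with a split unlink. Two applications of Lemma~\ref{lem:ribbon} now give (v). This completes the proof of Theorem~\ref{thm:main}.

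\subsection{Proof of Theorem~\ref{thm:trees}}

Only statement (iii) remains. Let $A'$ and $A''$ be order 1 Whitney concordances from $L$ to $L'$ and to $L''$. Up to homotopy, the order 1 Whitney concordances from $L'$ to $L''$ are the composites $-A'+g+A''$ with $g\in G_L$. By \eqref{eq:cocycle}, $\tau_1$ vanishes on such a composite exactly when
$$
\tau_1(A')=g\cdot\tau_1(A'').
$$
So the equivalence of (ii) and (vi) shows that $L'$ and $L''$ are stably concordant exactly when $\tau_1(A')$ and $\tau_1(A'')$ lie in the same orbit. Every orbit occurs, by \ref{subsec:borromean}. \qed

\subsection{Proof of Theorem~\ref{thm:aspherical}}

An order 1 Whitney concordance induces a peripheral equivalence, by Lemma~\ref{lem:adapted} and Proposition~\ref{prop:theta}.

Conversely, let $\pi_2M=0$ and let $(Q,\rho,r)$ be a peripheral equivalence. The homomorphism $r$ is induced by a map $Q\to M$ extending the projection of $X$. On the cores of the attached pieces this map is a homotopy from $L$ to $L'$. Let $A$ be a singular concordance in its class. A cusp changes the framing transported along $A$ by two twists, so we may arrange that $Q=Q(A)$ as a manifold. The folding map then induces $r$.

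Let $\sigma$ be adapted to $A$. Since $V=H$, the fibration $B$ is pulled back from $B\Gamma_L\to B\pi$. So $\rho$ defines a section $\sigma'$ over $\partial Q$ which extends $\sigma_0$. The sections $\sigma$ and $\sigma'$ agree on the meridians of $L'$. Their difference over $Y$, which lies in $H^1(Y,E;V)=H^1(E',\partial M;V)$, therefore comes from
$$
H^1(M,\partial M;V)\cong H_2(M;V)=\bigoplus_iH_2(\wt M/\la\gamma_i\ra).
$$
This group vanishes by Hopf's theorem, because $\pi_2M=0$ and cyclic groups have trivial $H_2$. So we may assume that $\sigma'$ extends $\sigma|_Y$.

The obstruction to extending $\sigma|_Y$ over a normal push-off of $A_i$ is the intersection number of that push-off with $A$, and it must now vanish. These intersection numbers together form the sum of $\pm((x,y)+(y,x))$ over the double points of $A$, in the free abelian group on $(S\times S)/\pi$. Symmetrization is injective on the free abelian group on orbits of unordered pairs. Hence the double points of $A$ cancel, and $A$ is an order 1 Whitney concordance.

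Now let $M$ be aspherical, so that $(M,B)\simeq(B\pi,B\Gamma_L)$. Proposition~\ref{prop:kernel} gives the embedding of $\cT_1(L)$. Proposition~\ref{prop:theta} identifies $\tau_1(A)$ with the defect of the equivalence induced by $A$. In the construction above, the given spin structure on $Q$ may differ from that on $Q(A)$ along the attached pieces. Changing it along one piece changes the defect by the class of $\eta\times\la x,\ell_x\ra=\la x,x,\ell_x\ra$, which is $p(x,x)\in P$. So every defect is, modulo $P$, a value of $\tau_1$. \qed

\subsection{Lemmas}\label{subsec:lemmas}

The first lemma is a version of a construction of Wall \cite{W}.

\begin{lem}\label{lem:slide}
Let $s\in\pi_2M$. The manifold $X_n$ has another decomposition as the connected sum of $X$ with $n$ copies of $S^2\times S^2$, with the same identification of the boundary, in which any chosen one of the classes $e_j,f_j$ is changed by adding $s$ and the others are unchanged.
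\end{lem}

\begin{proof}
By symmetry, suppose that $e_1$ is chosen. The first summand is obtained by surgery on a circle bounding a disk $D$ in a ball of $X$. Here $f_1$ is the belt sphere, and $e_1$ is $D$ capped off by the surgery.

By the Sphere Theorem, $\pi_2M$ is generated as a module by embedded spheres. Placing copies of these in distinct levels of $X$ and tubing them together represents $s$ by an embedded sphere, as in \cite[Lemma~2.6.1]{S2}. We may take it to miss the connected sum balls. Tube it to $D$. A thin neighborhood of the resulting embedded disk is again a ball containing the circle, and it misses the other balls. The given surgery turns this ball into a punctured $S^2\times S^2$, since $X_n$ is spin. The two factors of this summand represent $e_1+s$ and $f_1$.
\end{proof}

Call $L^1$ a \emph{fusion} of $L$ with a split unlink $O$ if it is obtained from $L\sqcup O$ by bands which join each component of $O$ to $L$, using one band for each component of $O$. The bands may pass through the disks spanning $O$.

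\begin{lem}\label{lem:ribbon}
A fusion $L^1$ of $L$ with a split unlink is related to $L$ by isotopies and null band-passes.
\end{lem}

\begin{proof}
Let $O$ bound disjoint disks which miss $L$. We induct on the number of times that the bands pass through these disks. If there are no such passes, then $L^1$ is isotopic to $L$.

Otherwise let a band $b$ pass through a disk $D$, and slide the intersection close to $\partial D$. Fix a lift $\wt D$ of $D$. Its boundary is fused to some lift $x$ of $L$. Choose a path in $\wt M$ from $x$ to a point just outside $\partial\wt D$, near the intersection. We can choose it so that its projection is an embedded arc whose interior misses $L$, the bands and the disks. Pull a finger of $L$ along this arc, so that its tip runs beside $\partial D$ with the opposite orientation. This is an isotopy in the complement of the bands and disks.

The tip of the finger and the neighboring arc of $\partial D$ lift to the same lift of $L^1$. So do the two edges of $b$. Passing $b$ out of $D$ across both arcs is therefore a null band-pass, and it removes one intersection.
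\end{proof}

\section{Examples}\label{sec:examples}

This section proves the corollaries and Theorem~\ref{thm:torus}. Rotating one component once along itself gives an element of $G$ which is embedded and fixes every lift. Such \emph{rotations} act trivially on $\cT_0(S)$ and $\cT_1(L)$.

\subsection{Hyperbolic manifolds}

In the setting of Corollary~\ref{cor:hyperbolic}, we have $\pi_2M=0$ and each $\zeta(\gamma_i)$ is infinite cyclic. By \eqref{eq:G}, $G$ is free abelian and the rotations have finite index in it. This proves the first statement.

Under the additional hypotheses the rotations generate $G$, so all the actions are trivial. It remains to see that $\INT(L)=0$ for every link in the homotopy class. Maximal cyclic subgroups of $\pi$ are malnormal, so distinct lifts $x$ and $y$ have stabilizers which intersect trivially. No element exchanges them, as its square would be trivial and $\pi$ is torsion-free. Hence $R_{xy}$ is spanned by $2x$ and $2y$. For $x=y$ we have $\Gamma_{xx}=V\rtimes\la\ell_x\ra$, so
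$$
R_{xx}\cap V=2V+(\gamma_x-1)V .
$$
All the resulting relations follow from AS and HOL. This proves Corollary~\ref{cor:hyperbolic}.

\subsection{Lens spaces}

Let $K\subset L(p,q)$ represent a generator of $\pi$. It has a single lift $x$, so $\cT_0(S)=0$ and $\cT_1(S)=\Z_2$, generated by $(x,x,x)$. The group $G$ is generated by the rotation. So the number of classes is the order of $\cT_1(K)$.

The group $\Gamma_K$ is abelian. It is generated by $\bar x$ and $\ell_x$ with the relation $\ell_x^p=\bar x^k$, where $k$ is the lifted framing of $x\subset S^3$. The subgroup $R_{xx}$ is generated by $\ell_x$ and all squares, so it contains $\bar x$ exactly when $k$ is odd.

The linking form of $L(p,q)$ is non-singular, so $k$ is prime to $p$. Thus $k$ is odd when $p$ is even, and then $\cT_1(K)=0$. If $p$ is odd, then the lifted longitude is an odd cover of a bounding circle, and so is bounding. Then $k$ is even and $\cT_1(K)=\Z_2$.

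\subsection{Knots in $S^1\times S^2$}

Let $K$ have winding number $n\geq1$. Its lifts $x_0,\dots,x_{n-1}$ are permuted cyclically by $\pi$, and the cross-sectional sphere has $\lambda=\sum x_j$. For $n=1$ this makes $\cT_1(K)$ zero. Since $\cT_0(S)$ is zero too, there is one class.

Let $n\geq2$. By \eqref{eq:G}, $G$ has two generators. The first is the rotation of the circle factor of $M$, which acts trivially. The second is tubing with the sphere, which translates $\cT_0(S)\cong\Z^{\lfloor n/2\rfloor}$ by the non-zero element $\pm\sum_{j\neq0}\{x_0,x_j\}$. So $G_K$ acts trivially for every $K$. The set $\cT_0(S)/G$ has one element for $n=2$, two for $n=3$, and infinitely many for $n\geq4$.

For $n=2,3$, let $K$ be the $(n,1)$ torus knot around $S^1\times\{\mathrm{pt}\}$. Let $g\in\Gamma_K$ be the class of this core, so that $\Gamma_K=H\rtimes\la g\ra$. For a suitable spin structure the torus framing is even. Then every $\ell_x$ is the central element $g^n$. For $n=2$ we also have $\bar x_0\bar x_1=1$ and $(hg)^2=g^2$ for all $h\in H$. In both cases it follows that $R_{xy}\cap H\subset2H$ for all $x$ and $y$.

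The relations $(x,y,\sum x_j)=0$ reduce $\cT_1(S)$ to $\Z_2$, generated by $(x_0,x_0,x_1)$. Indeed, for $n=2$ they identify this generator with $(x_0,x_0,x_0)$. For $n=3$ they kill $(x_0,x_0,x_0)$ and $(x_0,x_1,x_2)$. Elements of $2H$ impose nothing further, so $\cT_1(K)=\Z_2$. This gives two classes for $n=2$.

For $n=3$, the Gluck twist of $S^1\times S^2$ adds a full twist to the three strands, which is undone by three crossing changes. So this diffeomorphism exchanges the two order 1 Whitney concordance classes, and each contains two stable concordance classes. This completes the proof of Corollary~\ref{cor:small}.

\subsection{A link in the 3-torus}

We prove Theorem~\ref{thm:torus}. Let $M=\mathbb{R}^3/\Z^3$, and write elements of $\pi=\Z^3$ as $a=(a_1,a_2,a_3)$. Let $L_1$ be a straight circle in the first coordinate direction. Let $L_2$ be a Whitehead double of a straight circle in the third direction. We place it in a thin solid torus on which the second coordinate avoids the value it takes on $L_1$. Fix lifts $x$ of $L_1$ and $y$ of $L_2$, and let $\omega=(0,0,1)\in\pi$. The lifts of $L_2$ form chains, so
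$$
\ell_y=\pm(\omega y+\omega^{-1}y)+2ky\in V=H
$$
for some integer $k$.

Define $\varepsilon:\cT_1(S)\to\Z[s^{\pm1}]$ by
$$
\varepsilon(cx,ay,by)=
\begin{cases}
(b_3-a_3)\,s^{c_2-a_2}&\text{if } a_2=b_2,\\
0&\text{otherwise.}
\end{cases}
$$
Extend it by antisymmetry, and by zero on triples which do not contain exactly one lift of $L_1$. The relations AS, FR and HOL are respected.

We check that $\varepsilon$ vanishes on $\INT(L)$. The relations for two lifts of $L_1$, or for two equal lifts of $L_2$, involve only triples on which $\varepsilon$ is zero. For two distinct lifts of $L_2$, the subgroup $R$ is spanned by lifts of $L_2$, so the same is true. For the pair $(cx,ay)$ the only non-trivial relation is $(cx,ay,a\ell_y)=0$, and there the contributions of $\omega$ and $\omega^{-1}$ cancel. So $\varepsilon$ is defined on $\cT_1(L)$.

The group $G\cong\Z^3\times\Z^3$ is generated by the three translations of $M$ and the three translations of $L_1$ alone. Let $g$ be the translation of $L_1$ in the second direction. The other five generators are isotopies, and they preserve $\varepsilon$.

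The homotopy $g$ passes $L_1$ once across the two strands of $L_2$, creating two double points which cancel. So $G_L=G$. A Whitney disk for these points runs along the doubling band and meets the annulus of $L_2$ once, at the clasp. Its tree is $\pm(cx,y,\omega^{\pm1}y)$ for some $c$. Any trees created in correcting its framing have a repeated label, so $\varepsilon$ vanishes on them. After replacing $g$ by its inverse if necessary, we get
$$
\varepsilon(g\cdot t)=s\,\varepsilon(t)\pm s^j
$$
for some fixed $j$.

Suppose that the orbit of some $t$ is a coset of a subgroup. Put $d=\varepsilon(g\cdot t)-\varepsilon(t)$, which takes the value $\pm1$ at $s=1$. The image of the orbit under $\varepsilon$ consists of the elements
$$
\varepsilon(t)+\frac{s^n-1}{s-1}\,d,\qquad n\in\Z .
$$
A coset containing $t$ and $g\cdot t$ also contains $t+2(g\cdot t-t)$, so one of these elements equals $\varepsilon(t)+2d$. Setting $s=1$ forces $n=2$. Then $(1+s)d=2d$, which is impossible since $d\neq0$. \qed

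\end{document}
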